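# The Edit Distance to Simon's Congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two words are $\sim_k$-congruent if they have the same subsequences of length at most $k$. We show that the least number of insertions, deletions and substitutions turning a word $w$ into a word $\sim_k$-congruent to $u$ can be computed in $O(|w||u|)$ time, for every $k$ and every alphabet size. The algorithm rests on an explicit description of each class of $\sim_k$ as a short product of elementary languages. The problem stays polynomial when the target subsequences are given by a list or a deterministic automaton. In contrast, if the edited word only has to *contain* the subsequences of $u$ of length at most $k$, the problem is NP-complete over a binary alphabet. It is also NP-complete for each fixed $k\ge3$, and polynomial for $k\le 2$.

## 1 Introduction

A subsequence of a word is what remains after erasing some of its letters, and the $k$-spectrum of a word is the set of its subsequences of length $k$. Simon [15] introduced the congruence $\sim_k$, which identifies words having the same subsequences of length at most $k$. Unions of its classes are the piecewise testable languages; see [13] for an introduction.

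Exact questions about $\sim_k$ are by now well understood. Fleischer and Kufleitner [5] described the shortest words of a class, and Barker et al. [3] computed such a word in linear time. The largest $k$ for which two words are congruent can also be found in linear time [9]. Kim, Ko and Han [12] solved pattern matching under $\sim_k$, and left open how to find a longest subsequence of a text that is congruent to a pattern. For two letters, the classes were characterised in [6].

Much less is known about approximate questions. Fleischmann, Kosche, Koß, Manea and Siemer [7] asked how many edit operations are needed to make a word $w$ congruent to a word $u$. They solved the case of one class, the $k$-universal words, whose $k$-spectrum is all of $\Sigma^k$. As their main open direction they named the edit distance to the words whose $k$-spectrum *equals*, or *includes*, a set $S$, given as the spectrum of a word or in some other compact form.

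For a fixed alphabet, the distance to a class is computable in polynomial time: one combines the automata of Kim, Han, Ko and Salomaa [11] with Wagner's algorithm [16]. This route is closed for general alphabets, since even a nondeterministic automaton for the $1$-universal words needs $2^{|\Sigma|}$ states. To our knowledge, no algorithm polynomial in the alphabet size was known.

**Our results.** We settle both versions of the question. Let $n=|w|$ and $m=|u|$.

1. Every class $[u]_k$ is an explicit concatenation of at most $4t+1$ languages, each a single letter or of the form $\{z\mid B\subseteq\operatorname{alph}(z)\subseteq A\}$ (Theorem 2). Here $t\le m$ is the number of *blocks* of a shortest word in the class.
2. The edit distance from $w$ to $[u]_k$ is computable in $O(m+nt)\subseteq O(nm)$ time (Theorem 3). For the $k$-universal words $t=k$, so this extends the $O(nk)$ bound of [7] for reaching that class to all classes. No strongly subquadratic algorithm exists unless the Strong Exponential Time Hypothesis (SETH) fails. The same time suffices when only one type of operation is allowed, which solves the longest congruent subsequence problem of [12].
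3. If $S$ is given by a list or a deterministic automaton, we decide in polynomial time whether it is a $k$-spectrum and find a word having it (Theorem 4). So the equality version is polynomial for these representations too.
4. The inclusion version is NP-complete even if $S$ is the spectrum of a binary word (Theorem 5). For spectra of words over unbounded alphabets, it is polynomial for $k\le2$ and NP-complete for each fixed $k\geq 3$ (Theorem 6).

We build on the description of shortest words in [5]. The main new step is to show that, in a shortest word, insertions preserving the class can be made at all places independently. Our list data structure extends one from [7].

## 2 Preliminaries

We write $[i:j]=\{i,\dots,j\}$. For a word $w$, let $w[i]$ be its $i$-th letter, $w[i:j]=w[i]\cdots w[j]$, $|w|_a$ the number of occurrences of $a$, and $\operatorname{alph}(w)$ its set of letters. We write $v\preceq w$ if $v$ is a subsequence of $w$. The sets of subsequences of length $k$ and of length at most $k$ are $\operatorname{Subseq}_k(w)$ and $\operatorname{Subseq}_{\le k}(w)$. Throughout, $k\ge1$.

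**Definition 1.** We write $u\lesssim_k v$ if $\operatorname{Subseq}_{\le k}(u)\subseteq\operatorname{Subseq}_{\le k}(v)$, and $u\sim_k v$ if the two sets are equal. The $\sim_k$-class of $u$ is $[u]_k$.

If $|u|\ge k$, these relations are equivalent to inclusion and equality of the $k$-spectra. If $u\preceq z\preceq v$ and $u\sim_k v$, then $z\sim_k u$. The *edit distance* $\operatorname{ed}(w,K)$ is the least number of insertions, deletions and substitutions turning $w$ into a word of the language $K$.

For words $p,q$ and a letter $a$, put
$$X(p,a)=\min\{|sa| : s\preceq p,\ sa\not\preceq p\},\qquad Y(a,q)=\min\{|as| : s\preceq q,\ as\not\preceq q\}.$$
These are the counters of [5]; see also the side distances in [13]. As shown in [5], $X(\varepsilon,a)=1$ and
$$X(pc,c)=X(p,c)+1,\qquad X(pc,a)=\min\{X(p,a),\,X(p,c)+1\}\quad(a\ne c).\tag{1}$$
The mirror image of (1) holds for $Y$.

**Definition 2.** The *coordinates* of position $i$ of a word $u$ of length $m$ are $x_i=X(u[1:i-1],u[i])$ and $y_i=Y(u[i],u[i+1:m])$. The word is *reduced* if $x_i+y_i\le k+1$ for all $i$. A reduced word is cut into *blocks* as follows. Each position with $x_i+y_i\le k$ is a block by itself. The other blocks are the maximal runs of consecutive positions with the same coordinates.

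**Theorem 1** ([5] for (a) and (b), [3] for (c)).

(a) The reduced words are exactly the shortest words of their classes. Every word is congruent to a reduced subsequence of itself.

(b) If $u$ is reduced, the reduced words of $[u]_k$ are exactly those obtained by permuting the letters inside each block. This does not change the coordinates of any position.

(c) A reduced word congruent to $u$ can be computed in $O(|u|)$ time.

**General algorithmic framework.** We use the word RAM with logarithmic word size. The alphabet $\Sigma=[1:\sigma]$ is part of the input, with $\sigma$ at most the input length. The *subsequence automaton* of $v$ is the deterministic finite automaton (DFA) with $|v|+2$ states that accepts the subsequences of $v$ by matching greedily. We also need interval union-find.

**Lemma 1** ([8]). *Start with all elements of $[1:N]$ marked. A sequence of $O(N)$ operations "unmark $i$" and "find the least marked element $\ge i$" can be executed online in $O(N)$ time.*

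## 3 Toolbox

### 3.1 The Tools

For $B\subseteq A\subseteq\Sigma$, let $\langle B,A\rangle=\{z\mid B\subseteq\operatorname{alph}(z)\subseteq A\}$, so that $A^*=\langle\emptyset,A\rangle$. We call these languages, and the one-letter languages $\{a\}$, *elementary*. The *gap language* of two words is
$$G(p,q)=\{z\mid pzq\sim_k pq\}.$$
For a single letter $z$, the next lemma is classical [13, 15].

**Lemma 2.** *A word $z$ belongs to $G(p,q)$ if and only if*

- (I1) $X(p,a)+Y(a,q)\ge k+2$ *for each letter $a$ of $z$, and*
- (I2) $X(p,a)+Y(b,q)\ge k+1$ *whenever $ab\preceq z$.*

*Proof.* Let $sa$ and $bs'$ attain $X(p,a)$ and $Y(b,q)$. Then $sabs'\not\preceq pq$, because the marked $a$ cannot be matched in $p$ and the marked $b$ cannot be matched in $q$. If $a=b$, then likewise $sas'\not\preceq pq$. So a violation of (I1) or (I2) gives a subsequence of $pzq$ of length at most $k$ that is absent from $pq$.

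Conversely, assume (I1) and (I2), and let $g\preceq pzq$ with $g\not\preceq pq$. Let $s$ be the longest prefix of $g$ with $s\preceq p$, and $s'$ the longest suffix with $s'\preceq q$. Then $g=sz's'$ with $\varepsilon\neq z'\preceq z$. If $z'$ starts with $a$ and ends with $b$, then $|g|\ge X(p,a)+Y(b,q)-2+|z'|$. This is at least $k+1$, by (I1) if $|z'|=1$ and by (I2) otherwise. ∎

For an integer $\ell$, define
$$A_\ell(p,q)=\{a\mid X(p,a)+Y(a,q)\ge k+2,\ \ k+1-Y(a,q)\le\ell\le X(p,a)\}.$$

**Lemma 3.** *If $A_\ell=A_\ell(p,q)$ is empty for all $\ell\notin[l:h]$, then $G(p,q)=A_h^*A_{h-1}^*\cdots A_l^*$.*

*Proof.* If $a\in A_\ell$, $b\in A_{\ell'}$ and $\ell\ge\ell'$, then $X(p,a)\ge k+1-Y(b,q)$. So the words of the product satisfy (I1) and (I2). Conversely, let $z\in G(p,q)$ and put $\ell_j=\min_{i\le j}X(p,z[i])$. This sequence is non-increasing, and $z[j]\in A_{\ell_j}$ by (I1) and (I2). ∎

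We now show that the gaps of a reduced word do not interact.

**Lemma 4.** *Let $u$ be reduced, with $|u|=m$, and let $z_i\in G(u[1:i],u[i+1:m])$ for $i\in[0:m]$. Then $z_0u[1]z_1\cdots u[m]z_m\sim_k u$.*

*Proof.* Put $p_i=u[1:i]$, $q_i=u[i+1:m]$ and $p'_i=z_0u[1]\cdots z_{i-1}u[i]$, with $p'_0=\varepsilon$. We prove by induction that $p'_iq_i\sim_k u$ and that $X(p'_i,a)\ge X(p_i,a)$ for all $a$. This is clear for $i=0$.

Assume it for $i$. Conditions (I1) and (I2) survive an increase of $X$, so $p'_iz_iq_i\sim_k p'_iq_i\sim_k u$. For $i=m$ this is the lemma. For $i<m$ it is the first assertion for $i+1$.

For the second assertion, let $c=u[i+1]$, $x=x_{i+1}$ and $\mu(a)=\min\{X(p_i,a),x+1\}$. By (I1), the mirror image of (1), and reducedness, every letter $b$ of $z_i$ satisfies
$$X(p_i,b)\ge k+2-Y(b,q_i)\ge k+1-y_{i+1}\ge x.$$
Hence $\mu(b)\ge x$ for each letter $b$ of $z_ic$. By (1), appending such a letter to a word $p$ preserves the inequality $X(p,\cdot)\ge\mu$: a value that changes becomes $X(p,b)+1\ge x+1$. Therefore $X(p'_{i+1},\cdot)\ge\mu$ and $X(p'_{i+1},c)\ge x+1$. On the other hand, $X(p_{i+1},c)=x+1$ and $X(p_{i+1},a)=\mu(a)$ for $a\ne c$. ∎

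Fix a reduced word $u=\beta_1\cdots\beta_t$ with blocks $\beta_j$. Let $B_j=\operatorname{alph}(\beta_j)$, and let $(\xi_j,\eta_j)$ be the coordinates of the positions of $\beta_j$. For $j\in[0:t]$, put
$$X_j(a)=X(\beta_1\cdots\beta_j,a),\quad Y_j(a)=Y(a,\beta_{j+1}\cdots\beta_t),\quad G_j=G(\beta_1\cdots\beta_j,\ \beta_{j+1}\cdots\beta_t).$$
If $|\beta_j|=1$, let $E_j=\{\beta_j\}$. Otherwise let $E_j=\langle B_j,C_j\rangle$, where
$$C_j=B_j\cup\{a\mid\min\{X_{j-1}(a),\xi_j+1\}+\min\{Y_j(a),\eta_j+1\}\ge k+2\}.$$

**Lemma 5.** *The letters of a block are distinct. Moreover, in every reduced word of $[u]_k$:*

(a) *the gap language after the first $j$ blocks is $G_j$;*

(b) *the gap language at each cut strictly inside the $j$-th block is $C_j^*$.*

*Finally, if $|\beta_j|\ge2$, then $G_{j-1}C_j^*=G_{j-1}$ and $C_j^*G_j=G_j$.*

*Proof.* Write $(x,y)=(\xi_j,\eta_j)$ and read the $j$-th block of a reduced word of $[u]_k$ from left to right. By Theorem 1(b) and (1), each step raises the $X$-value of the letter read from $x$ to $x+1$, and caps all other values at $x+1$. So no letter is read twice, each letter of $B_j$ enters the block with value $x$, and
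$$X_j(a)=x+1\quad(a\in B_j),\qquad X_j(a)=\min\{X_{j-1}(a),x+1\}\quad(a\notin B_j),\tag{2}$$
whatever the order of the letters. The same holds for $Y$ from right to left. Induction on $j$ and Lemma 2 give (a).

Now let $|\beta_j|\ge2$, so that $x+y=k+1$. At a cut inside the block, the pair of values $(X,Y)$ is

- $(x+1,y)$ for the letters of the block to the left of the cut;
- $(x,y+1)$ for the letters of the block to the right of the cut;
- $(\min\{X_{j-1}(a),x+1\},\ \min\{Y_j(a),y+1\})$ for $a\notin B_j$.

Thus (I1) holds exactly for the letters of $C_j$. Since $X\le x+1$ and $Y\le y+1$, these letters have $X\ge x$ and $Y\ge y$, so (I2) is automatic. This proves (b).

At the cut just before $\beta_j$, a letter of $B_j$ has values $(x,y+1)$, and a letter $a\notin B_j$ has values $(X_{j-1}(a),\min\{Y_j(a),y+1\})$. So each $a\in C_j$ satisfies (I1) there and has $Y_{j-1}(a)\ge y$. Each letter $b$ satisfying (I1) there has $X_{j-1}(b)\ge x$, because $Y_{j-1}(b)\le y+1$. By Lemma 2, appending a letter of $C_j$ to a word of $G_{j-1}$ gives a word of $G_{j-1}$. The other identity is symmetric. ∎

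**Theorem 2.** *If $u$ is reduced and has $t$ blocks, then*
$$[u]_k=G_0E_1G_1\cdots E_tG_t,$$
*and the right-hand side is a product of at most $4t+1$ elementary languages.*

*Proof.* If $|\beta_j|=1$, let $F_j=E_j$. Otherwise, let $F_j$ be the union of the languages $b_1C_j^*b_2\cdots C_j^*b_r$ over all orderings $b_1,\dots,b_r$ of $B_j$. In this case $E_j=C_j^*F_jC_j^*$. By the last part of Lemma 5, the product in the statement equals $G_0F_1G_1\cdots F_tG_t$.

By Theorem 1(b) and Lemma 5, this product consists of the words obtained by taking a reduced $u'\in[u]_k$ and inserting, at each cut of $u'$, a word of the gap language of that cut. All such words lie in $[u]_k$ by Lemma 4.

Conversely, each $v\in[u]_k$ has a reduced subsequence $u'\in[u]_k$. Write $v=z_0u'[1]z_1\cdots u'[m]z_m$. Inserting only $z_i$ into $u'$ gives a word between $u'$ and $v$ in the order $\preceq$, hence a word of $[u]_k$. So each $z_i$ lies in its gap language.

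It remains to count the factors. Put $\xi_0=0$ and $\xi_{t+1}=2$. By (1), $X_j(a)\le\xi_j+1$. For $j<t$ we have $k+1-Y_j(a)\ge k-\eta_{j+1}\ge\xi_{j+1}-1$, and for $j=t$ we have $k+1-Y_t(a)=k\ge\xi_{t+1}-1$. So Lemma 3 applies to $G_j$ with $[l:h]=[\xi_{j+1}-1:\xi_j+1]$. This range is nonempty, since $\xi_{j+1}\le\xi_j+1$ for $j<t$. The total number of factors of $G_0,\dots,G_t$ is therefore
$$\sum_{j=0}^t(\xi_j-\xi_{j+1}+3)=3t+1.\qquad ∎$$

Our last tool is a data structure. A version without operations 3 and 5 appears in [7].

**Lemma 6.** *Consider an initially empty list of integers, whose entries are indexed by order of arrival. Any $N$ of the following operations can be executed online in $O(N)$ time:*

1. *append an entry;*
2. *decrement by $1$ all entries from a given index on;*
3. *remove the first entry;*
4. *return the minimum value;*
5. *return the index of a minimum of the suffix starting at a given index.*

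*Proof.* Call an entry a *record* if it is strictly smaller than all later entries. The values of the records increase along the list, and no operation turns an existing non-record into a record. We keep the records in a doubly linked list, with the differences of consecutive records and the values of the first and last record. We unmark an index in the structure of Lemma 1 when a later entry stops it from being a record.

Operation 4 returns the value of the first record, and operation 5 is one find. Operation 3 unlinks the first entry if it is a record. Operation 1 first unlinks, from the end, all records that are at least as large as the new entry.

For operation 2, find the first record $r$ in the suffix. Decrement the stored last value, and also the difference between $r$ and the preceding record (or the stored first value, if there is none). If this difference becomes $0$, unlink the preceding record. All earlier records remain records.

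Each entry is unlinked at most once, and unlinking updates the stored numbers in constant time. ∎

### 3.2 Examples

Let $k=3$. The word $\mathtt{bananaban}$ is congruent to the reduced word $\mathtt{b}\cdot\mathtt{an}\cdot\mathtt{an}\cdot\mathtt{b}\cdot\mathtt{an}$, whose blocks have coordinates $(1,2),(1,3),(2,2),(2,1),(3,1)$. Let $E=\langle\{\mathtt a,\mathtt n\},\{\mathtt a,\mathtt n\}\rangle$. Here $G_0=\{\varepsilon\}$, and the other gap languages equal $\{\mathtt a,\mathtt n\}^*$ and are absorbed by a neighbouring $E$. So $[\mathtt{bananaban}]_3=\mathtt b\,E\,E\,\mathtt b\,E$.

Gap languages can have several factors. For $k=2$, at the middle cut of $\mathtt{aabb}$, the values $(X,Y)$ are $(3,1)$ for $\mathtt a$ and $(1,3)$ for $\mathtt b$. Both letters satisfy (I1), but $\mathtt{ba}$ violates (I2). The gap language is $\mathtt a^*\mathtt b^*$.

## 4 Edit Distance

### 4.1 Reaching a Congruence Class

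**Theorem 3.** *Let $w,u$ be nonempty words, with $|w|=n$ and $|u|=m$, and let $t\le m$ be the number of blocks of a reduced word of $[u]_k$. We can compute $\operatorname{ed}(w,[u]_k)$ in $O(m+nt)$ time.*

*Proof.* *§ General approach.* We write $[u]_k=K_1\cdots K_r$ as in Theorem 2 and spend $O(n)$ time per factor.

*§ Preprocessing.* Reduce $u$ by Theorem 1(c). By (1), $x_i=1$ if $u[i]$ has no earlier occurrence. Otherwise $x_i=1+\min\{x_\pi,\dots,x_{i-1}\}$, where $\pi$ is its previous occurrence. So operations 1 and 5 of Lemma 6 give all $x_i$ in $O(m)$ time. The $y_i$ are symmetric, and the coordinates determine the blocks.

Next, use (2) and its mirror image to compute all $X_j(a)$ and $Y_j(a)$, but only for $a\in\operatorname{alph}(w)$. For each factor $\langle B,A\rangle$, this gives $A\cap\operatorname{alph}(w)$, $B\cap\operatorname{alph}(w)$ and $|B|$. Nothing else will be needed. The total time is $O(m+nt)$.

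*§ Algorithm: initial idea.* Let $M_e[j]=\operatorname{ed}(w[1:j],K_1\cdots K_e)$. Then $M_0[j]=j$ and
$$M_e[j]=\min_{0\le i\le j}\bigl(M_{e-1}[i]+\operatorname{ed}(w[i+1:j],K_e)\bigr).$$
Fix $e$ and write $M=M_{e-1}$ and $M'=M_e$. If $K_e=\{a\}$, the usual recurrence applies: $M'[0]=M[0]+1$, and $M'[j]$ is the minimum of $M'[j-1]+1$, $M[j]+1$ and $M[j-1]+[w[j]\ne a]$.

Now let $K_e=\langle B,A\rangle$. Let $\operatorname{bad}(i,j)$ be the number of positions of $w[i+1:j]$ whose letter is outside $A$. Let $\operatorname{miss}(i,j)$ be the number of letters of $B$ absent from $w[i+1:j]$.

**Claim.** $\operatorname{ed}(w[i+1:j],\langle B,A\rangle)=\max\{\operatorname{bad}(i,j),\operatorname{miss}(i,j)\}$.

Both quantities must reach $0$, and one operation changes each by at most $1$. Conversely, substitute missing letters for bad ones as long as both kinds remain. Then delete the remaining bad letters or insert the remaining missing ones. This proves the claim.

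*§ Algorithm: the efficient variant.* The difference $\operatorname{bad}(i,j)-\operatorname{miss}(i,j)$ is non-increasing in $i$, non-decreasing in $j$, and at most $0$ for $i=j$. Let $h(j)$ be the least $i$ for which it is at most $0$. Then $h$ is non-decreasing, so all its values are found in $O(n)$ time by a sliding window with letter counters. With $P[j]=\operatorname{bad}(0,j)$, the claim gives
$$M'[j]=\min\Bigl\{\,P[j]+\min_{i<h(j)}\bigl(M[i]-P[i]\bigr),\ \ \min_{h(j)\le i\le j}\bigl(M[i]+\operatorname{miss}(i,j)\bigr)\Bigr\}.\tag{3}$$

The first term is read from a table of prefix minima. For the second, keep the values $M[i]+\operatorname{miss}(i,j)$, for $i\in[h(j):j]$, in the list of Lemma 6. To pass from $j-1$ to $j$:

1. If $w[j]\in B$, let $\pi$ be its previous occurrence in $w$, or $0$ if there is none. Decrement the entries with index $i\ge\pi$. These are exactly the entries for which $w[j]$ was missing.
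2. Append $M[j]+|B|$.
3. Remove the entries with index below $h(j)$, and query the minimum.

*§ The result and complexity.* Each of the $r\le4t+1$ factors takes $O(n)$ time, and the answer is $M_r[n]$. ∎

**Remark.** For $k>m$ we have $[u]_k=\{u\}$, so the problem contains the ordinary edit distance. Unless SETH fails, it therefore has no $O((n+m)^{2-\epsilon})$-time algorithm for any $\epsilon>0$ [1], even over two letters [4].

**Corollary 1.** *The bound of Theorem 3 also holds if only insertions, only deletions, or only substitutions are allowed. In particular, in $O(m+nt)$ time we can find a longest subsequence of $w$ that is $\sim_k$-congruent to $u$, or report that none exists.*

*Proof.* Drop the forbidden operations from $M_0$ and from the recurrence for $\{a\}$. Finite answers are at most $n+m$, so $n+m+1$ can stand for $\infty$. It remains to treat $\langle B,A\rangle$.

With insertions only, the cost is $\operatorname{miss}(i,j)$ provided $\operatorname{bad}(i,j)=0$. The admissible $i$ form an interval $[h(j):j]$ for a non-decreasing $h$, so we use only the second term of (3).

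With deletions only, the cost is $\operatorname{bad}(i,j)$ provided $\operatorname{miss}(i,j)=0$. The admissible $i$ form an interval $[0:h(j)-1]$ for a non-decreasing $h$, so we use only the first term. Storing the minimising indices lets us trace back the deletions.

With substitutions only, there is no solution if the reduced word is longer than $n$. Otherwise $u$ has at most $n$ distinct letters. The sets $A$ contain only letters of $u$, so we can compute them in full and discard the factors with $A=\emptyset$. For the other factors, the cost is $\max\{\operatorname{bad},\operatorname{miss}\}$ provided $j-i\ge|B|$, and $\infty$ otherwise. Indeed, surplus bad letters can be replaced by any letter of $A$, and the length condition leaves enough redundant positions for surplus missing letters. We restrict (3) to $i\le j-|B|$ by appending entry $i$ only at time $i+|B|$. A second sliding window supplies $\operatorname{miss}(i,i+|B|)$. ∎

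### 4.2 Spectra Given by Lists and Automata

A list of words is turned into a DFA by building its trie, so we consider DFAs only.

**Theorem 4.** *Given a DFA for a set $S\subseteq\Sigma^k$, we can decide in polynomial time whether $S$ is the $k$-spectrum of a word, and construct such a word. Consequently, the edit distance from $w$ to $\{v\mid\operatorname{Subseq}_k(v)=S\}$ is computable in polynomial time.*

*Proof.* If $S=\emptyset$, the target consists of the words shorter than $k$, and the problem is trivial. Otherwise $k<N$, where $N$ is the number of states.

*§ General approach.* Assume that $S=\operatorname{Subseq}_k(u)$ for an unknown reduced word $u$ of length $m\geq k$. Under this assumption, we construct a word of $[u]_k$ in time polynomial in $N$ and $\sigma$. On an arbitrary input, we run the construction with this time limit and verify its output by a DFA equivalence test. The last assertion then follows from Theorem 3.

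**Claim 1.** $m\le\sigma N$.

Let $s_iu[i]$ and $u[i]s'_i$ attain $x_i$ and $y_i$. The subsequence $s_iu[i]s'_i$ of $u$ has length at most $k$. So it extends to a word $f_iu[i]f'_i\in S$ with $s_i\preceq f_i$ and $s'_i\preceq f'_i$. Suppose that $i<j$, that $u[i]=u[j]=a$, and that $f_i,f_j$ lead to the same state. Then $f_jaf'_i\in S$, so $s_jas'_i\preceq u$. The marked $a$ must be matched at a position that is at least $j$ and at most $i$, which is impossible.

**Claim 2.** A DFA for $T=\operatorname{Subseq}_{\le k}(u)$ can be computed in polynomial time.

Let $S_j=\operatorname{Subseq}_j(u)$. A residual $g^{-1}S_j$ is empty or is the $(j-|g|)$-spectrum of a suffix of $u$. So $S_j$ has a DFA with $O(km)$ states, as does $\operatorname{Subseq}_{\le j}(u)$. Also, the residuals of $S_j$ by words of equal length are linearly ordered by inclusion.

Given the minimal DFA for $S_j$, we build one for $S_{j-1}$. After reading $g$, its state is $(R,R')$, where $R=g^{-1}S_j$ and $R'$ is the union of the $g'^{-1}S_j$ over all $g'$ obtained by inserting one letter into $g$. By the linear order, $R'$ is a single residual. Reading $c$ leads to
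$$\Bigl(c^{-1}R,\ \ c^{-1}R'\cup\bigcup_{a\in\Sigma}(ca)^{-1}R\Bigr),$$
and the state is accepting if $\varepsilon\in R'$. We minimise and repeat for $j=k,\dots,1$. Then we take the unions $S_0\cup\dots\cup S_j$ one after another, minimising each time.

*§ Algorithm.* Call $q$ a *completion* of $p$ if $pq\sim_k u$. We start with $p=\varepsilon$ and append letters until $\operatorname{Subseq}_{\le k}(p)=T$, keeping $p$ completable.

For each letter $c$, let $p_c=sc$ attain $X(p,c)$. It is found by breadth-first search in the subsequence automaton of $p$. For all words $q,z$,
$$p_cz\preceq pq\iff cz\preceq q.\tag{4}$$
Call $c$ a *candidate* if $p_c\in T$ and the following holds for every $b\ne c$ and every $z$ with $p_bz\in T$: each of the words $p_cz$ and $p_cbz$ belongs to $T$ or is longer than $k$. This is tested in polynomial time with a product of DFAs. We append a candidate $c$ with least $X(p,c)$.

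*§ Correctness.* Let $q=bq'$ be a shortest completion of $p$. Put $x=X(p,b)$ and $y=Y(b,q')$. Then $x+y\le k+1$, as otherwise $q'$ would be a completion by Lemma 2.

The letter $b$ is a candidate. Indeed, $p_b\in T$, and if $b'\ne b$ and $b'z\preceq q$, then $bz\preceq q$ and $bb'z\preceq q$; now apply (4). So the chosen letter $c$ exists and has $X(p,c)\le x$. If $c=b$, the new word has the shorter completion $q'$.

**Claim 3.** If $c\ne b$, then $X(p,c)=x$ and $q$ is a completion of $pc$.

Let $bz$ attain $Y(b,q')$. The word $p_bz$ has length $x+y-1\le k$, so it lies in $T$ by (4). But $cbz\not\preceq bq'$, so $p_cbz\notin T$. Since $c$ is a candidate, $X(p,c)+y\ge k+1$. Hence $X(p,c)=x$ and $x+y=k+1$.

Suppose that $Y(c,q')\le y$, attained by $cz'$. Then $p_bz'$ and $p_cz'$ have length at most $k$. By (4), the first belongs to $T$ and the second does not. This contradicts the choice of $c$. Thus $Y(c,q)=\min\{Y(c,q'),y+1\}=y+1$, and $pcq\sim_k pq$ by Lemma 2. This proves Claim 3.

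*§ Complexity.* The length of a shortest completion starts at $m$ and never increases. While it stays the same, we can keep the same $q$. By Claim 3 and (1), each such round preserves $X(p,b)=x$ and reduces the number of letters with $X$-value $x$. So the length drops at least once every $\sigma$ rounds, and there are at most $\sigma m\le\sigma^2N$ rounds. ∎

**Remark.** Determinism is needed unless P = NP. The satisfying assignments of a DNF formula in $k$ variables form a set $S\subseteq\{0,1\}^k$ with a small nondeterministic automaton. The word $(01)^k$ has $k$-spectrum $S$ if and only if the formula is a tautology.

### 4.3 Including a Spectrum

The problem **Inclusion** asks, given $w,u,k$ and $d$, whether $\operatorname{ed}(w,\{v\mid u\lesssim_k v\})\le d$.

The target language is closed under insertions. So, as observed in [7] for universality, deletions can be omitted and substitutions replaced by insertions. We therefore consider insertions only. The problem is in NP: $|u|$ insertions always suffice, and $u\lesssim_k v$ is tested by breadth-first search in the product of the two subsequence automata.

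For an arbitrary set $S$ in place of a spectrum, the problem contains the shortest common supersequence problem. We show that the spectrum of one word is already enough for hardness.

**Theorem 5.** *Inclusion is NP-complete over the alphabet $\{0,1\}$.*

*Proof.* *§ General approach.* Deciding whether binary words $s_1,\dots,s_N$ have a common supersequence of length at most $d$ is NP-complete [14]. We may assume $d\le\sum|s_i|$. We place all the $s_i$ in $u$ and arrange that a subsequence of length $k$ can force any one of them, but only one, into the centre of $w$.

*§ The reduction.* Put
$$H=d+1,\quad g_i=0^Hs_i1^H,\quad J=\sum_i|g_i|,\quad D=14J,\quad M=15J,\quad T=NM,\quad\alpha=2T+2J.$$
Note that $J\ge2N$ and $J\ge2d+2$. With $L=(001)^T$ and $R=(011)^T$, let
$$u=0^\alpha\prod_{i=1}^N\bigl(1^Mg_i0^M\bigr)\,1^\alpha,\qquad w=L\cdot1^D0^H1^H0^D\cdot R,\qquad k=4T+5J-(N+1)M.$$

We use two facts about $L$.

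- (F1) If $p$ has at most $\rho$ runs of equal letters and $|p|+|p|_1+\rho\le2T$, then $p\preceq L$. Indeed, a run $0^a$ fits into $\lceil a/2\rceil$ periods and a run $1^b$ into $b$ periods.
- (F2) If $0^a1^b\preceq L$, then $a+2b\le2T+2$. Indeed, for $b\geq1$ the zeros must lie in the first $T-b+1$ periods.

Reversing words and exchanging $0$ with $1$ gives the corresponding facts about $R$.

*§ From insertions to a supersequence.* Let $v$ arise from $w$ by at most $d$ insertions, with $u\lesssim_k v$. Write $v=v_1v_2v_3$ according to the three displayed factors of $w$. For $i\in[1:N]$ and $i'=N+1-i$, put
$$p_i=0^{\alpha-2iM}1^{iM},\qquad q_i=0^{i'M}1^{\alpha-2i'M}.$$
Then $p_ig_iq_i\preceq u$, and its length is $4T+4J-(N+1)M+|g_i|\le k$. So $p_ig_iq_i\preceq v$.

If $p_i\preceq v_1$, then erasing at most $d$ letters of $p_i$ gives a word $0^a1^b\preceq L$ with $a+2b\ge\alpha-2d>2T+2$. This contradicts (F2). Symmetrically, $q_i\not\preceq v_3$. Hence $g_i\preceq v_2$ for every $i$.

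Write $v_2=z'zz''$, where $z'$ is the shortest prefix with $H$ zeros and $z''$ is the shortest suffix with $H$ ones. Then $s_i\preceq z$ for every $i$. Since $H>d$, the word $z'$ contains an original zero, and hence the whole original factor $1^D$. So $|z'|\ge D+H$, and likewise $|z''|\ge D+H$. As $|v_2|\le2D+2H+d$, we get $|z|\le d$.

*§ From a supersequence to insertions.* Let $z$ be a common supersequence with $|z|\le d$, and put $v=L\,1^D0^Hz1^H0^D\,R$. Take $r\preceq u$ with $|r|\le k$; we show that $r\preceq v$.

We may assume $r\not\preceq LR$. Then $r=pfq$ with $f\neq\varepsilon$, where $p$ is the longest prefix with $p\preceq L$ and $q$ is the longest suffix with $q\preceq R$. Every subsequence of $u$ has at most $J+2N+2\le3J$ runs. Applying (F1) to $pf[1]$ gives $|p|+|p|_1\ge2T-4J$. Symmetrically, $|q|+|q|_0\ge2T-4J$. Since $|p|+|q|\le k$,
$$|p|_1+|q|_0\ge(N+1)M-13J.$$
Each of the two summands is at most $T=NM$, so both are positive.

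Factor $u=u_1u_2u_3$ with $p\preceq u_1$, $f\preceq u_2$ and $q\preceq u_3$. Since $u_3$ contains a zero, $u_1$ avoids the final $1^\alpha$. Likewise, $u_3$ avoids the initial $0^\alpha$. Let $a$ count the letters of $u_1$ in the $N$ factors $1^M$, and let $b$ count the letters of $u_3$ in the $N$ factors $0^M$. The $g_i$ have $J$ letters in total, so
$$a+b\ge(N+1)M-D.$$

In particular $a\ge1$. Let $i=\lceil a/M\rceil$. Then $a\le iM$. Also $b\le(N+1-i)M$, because $u_1$ reaches the $i$-th factor $1^M$. It follows that $a\ge iM-D$ and $b\ge(N+1-i)M-D$. So $u_2$ is a factor of $1^Dg_i0^D$. Therefore $f\preceq1^D0^Hz1^H0^D$, and $r\preceq v$. ∎

**Theorem 6.** *When the alphabet is part of the input, Inclusion is solvable in polynomial time for $k\le2$, and is NP-complete for every fixed $k\ge3$.*

*Proof.* **Case 1: $k\le2$.** For $k=1$ the distance is $|\operatorname{alph}(u)\setminus\operatorname{alph}(w)|$. Let $k=2$. Given a word $v$ and cuts $0\le c_0\le\dots\le c_m\le|v|$, say that position $i$ of $u$ *fails* if

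- it is the first occurrence of $u[i]$ in $u$, and $u[i]$ is absent from $v[1:c_i]$; or
- it is the last occurrence of $u[i]$ in $u$, and $u[i]$ is absent from $v[c_{i-1}+1:|v|]$.

Then $u\lesssim_2v$ if and only if no position fails for some choice of cuts. For sufficiency, note that $ab\preceq u$ means that the first $a$ precedes the last $b$. For necessity, let $v[1:c_i]$ be the shortest prefix containing all letters of $u[1:i]$. For $i\ge2$, the letter $a=v[c_{i-1}]$ first occurs in $v$ at $c_{i-1}$, and $a\,u[i]\preceq u$. So $u[i]$ occurs after $c_{i-1}$.

The distance equals the least number of failing positions over all choices of cuts in $w$. Indeed, each failure $i$ is repaired by inserting $u[i]$ at cut $c_i$, in order of increasing $i$. Conversely, take a solution $v$ with failure-free cuts, and project these cuts to $w$. Each position that now fails needs an inserted copy of its letter. Two failing positions $i<i'$ with the same letter need different copies, because $c_i\le c_{i'-1}$. Whether $i$ fails depends only on $c_{i-1}$ and $c_i$, so dynamic programming finds the optimum.

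**Case 2: $k=3$.** We reduce from Vertex Cover [10], for a graph on $[1:N]$ and a bound $\kappa\le N$.

*§ The reduction.* Call the integers of $[2:3N+1]$ *sites*. The *route* of an edge $e=\{i,j\}$ with $i<j$ is the increasing sequence consisting of $3i$, $3j$, and all non-multiples of $3$ in $[3i-1:3j+1]$. With $r=r_e=j-i+2$, it has the form $s_0<s_1<\dots<s_{2r-1}$, where $s_1=3i$ and $s_{2r-2}=3j$. Its *steps* are the pairs $(s_{h-1},s_h)$ for $h\in[1:2r-1]$, and each has length $1$ or $2$. Put $d=\kappa+\sum_er_e$.

Each edge is a letter. Each site $s$ has two words $P_s,Q_s$, each made of $d+1$ new distinct letters. If $3$ divides $s$, it has two further new letters $a_s,b_s$; otherwise $a_s=b_s=\varepsilon$. The letters of $P_sa_s$ are *opening*, and those of $b_sQ_s$ are *closing*.

Let $\Pi_1$ list all edges and closing letters, and let $\Pi_2$ list all edges and opening letters. Let $Z_{s,s'}$ list the edges whose route has the step $(s,s')$. With products over increasing sites, define
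$$w=\Pi_1\prod_s\bigl(P_s\,b_s\,a_s\,Q_s\bigr)\,\Pi_2,\qquad u=\prod_s\bigl(b_sQ_s\;Z_{s-1,s+1}\;P_sa_s\;Z_{s,s+1}\bigr).$$
In $u$, the opening letters before $Z_{s,s'}$ are those of the sites $\le s$. The closing letters after it are those of the sites $\ge s'$.

*§ From a cover to insertions.* Let $U$ be a vertex cover with $|U|\le\kappa$. For each $i\in U$, insert $a_{3i}$ directly after $P_{3i}$. Call these sites, and all non-multiples of $3$, *open*. At an open site $s$, the word now has a cut, the *centre*, that follows $P_sa_s$ and precedes a copy of each letter of $b_sQ_s$.

For $e=\{i,j\}$ with $i\in U$, insert $e$ at the centres of $s_1,s_3,\dots,s_{2r-1}$. Otherwise $j\in U$, and we insert $e$ at the centres of $s_0,s_2,\dots,s_{2r-2}$. All these sites are open, and each step of $e$ has one of them as an endpoint. The resulting word $v$ uses at most $d$ insertions.

To get $u\lesssim_3v$, it suffices to match each position of $u$ with an occurrence of its letter in $v$ that is preceded by all letters occurring earlier in $u$ and followed by all letters occurring later in $u$. We choose occurrences between $\Pi_1$ and $\Pi_2$, so only earlier opening letters and later closing letters need checking. For $e$ in $Z_{s,s'}$, use its copy at the centre of $s$ or $s'$. For a letter of site $s$, use its original occurrence in $P_sb_sa_sQ_s$. Both choices work by the order of the letters in $u$.

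*§ From insertions to a cover.* Let $v$ arise from $w$ by at most $d$ insertions, with $u\lesssim_3v$. For each site, choose letters $\pi_s$ of $P_s$ and $\chi_s$ of $Q_s$ of which no copy was inserted. The first $\pi_s$ and the last $\chi_s$ in $v$ are then the original ones at site $s$.

For each step $(s,s')$ of $e$ we have $\pi_se\chi_{s'}\preceq u$. So $v$ has a copy of $e$, necessarily inserted, in the interval between these two occurrences. The intervals of steps $h$ and $h'$ are disjoint when $|h-h'|\ge2$. Using the odd steps, we see that at least $r_e$ copies of $e$ were inserted.

Let $U_0$ be the set of vertices $i$ for which $a_{3i}$ or $b_{3i}$ was inserted. If $e=\{i,j\}$ avoids $U_0$, we may use $a_s,b_s$ in place of $\pi_s,\chi_s$ for $s=3i$ and $s=3j$. Since $b_s$ precedes $a_s$ in $w$, the $r+1$ steps $1,2,4,\dots,2r-2,2r-1$ now have pairwise disjoint intervals. So $e$ was inserted at least $r_e+1$ times.

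Thus $|U_0|$ plus the number of edges avoiding $U_0$ is at most $\kappa$. Adding to $U_0$ one endpoint of each such edge gives a vertex cover of size at most $\kappa$.

**Case 3: from $k$ to $k+1$.** Given $(w,u,k,d)$ with $d\le|u|$, let $\Pi$ list the alphabet and let $W$ be a word of $d+1$ new distinct letters. Consider the instance $(\Pi^{k+1}Ww,\ Wu,\ k+1,\ d)$.

If $u\lesssim_kv$, then $Wu\lesssim_{k+1}\Pi^{k+1}Wv$. Indeed, a subsequence of $Wu$ of length at most $k+1$ either avoids $W$ or uses at most $k$ letters of $u$. Conversely, in a solution of the new instance, some letter of $W$ was never inserted. The suffix after that letter contains $\operatorname{Subseq}_{\le k}(u)$. Erasing the new letters from this suffix gives a solution of the old instance. ∎

## 5 Extensions, Conclusions and Future Work

Equality and inclusion of spectra behave very differently under editing. Reaching a prescribed spectrum takes quadratic time, like the ordinary edit distance, while covering the spectrum of a word is NP-complete. The contrast is hidden in the case studied in [7], since for $S=\Sigma^k$ the two problems coincide.

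Theorem 3 also gives approximate pattern matching under $\sim_k$. If we initialise $M_0[j]=0$ for all $j$, then $M_r[j]$ is the least distance to $[u]_k$ of a factor of $w$ ending at $j$. All these values are obtained in $O(m+nt)$ time.

Several questions remain. We do not know whether the distance to $[u]_k$ can be computed in near-linear time when it is small, nor whether Inclusion is fixed-parameter tractable in $d$. Theorem 2 may also help in computing the least edit distance between two classes $[w]_k$ and $[u]_k$.
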